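\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{defn}[lemma]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\Kh}{\operatorname{Kh}}
\newcommand{\rKh}{\overline{\operatorname{Kh}}{}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\Cone}{\operatorname{Cone}}

\title[Valuations and the $E(-1)$ bound]{Valuations and the $E(-1)$ bound on the nonorientable slice genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use the $E(-1)$ spectral sequence on Khovanov homology to attach to every valued field a concordance homomorphism that bounds the nonorientable slice genus. Trivial valuations give Ballinger's invariant $t$. The $p$-adic valuations give sharp bounds, in every slice genus, for topologically slice knots on which $t$ vanishes over every field.
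\end{abstract}

\maketitle

\section{Introduction}

The $E(-1)$ spectral sequence, predicted in \cite{DGR} and constructed in \cite{Ras}, starts from the reduced Khovanov homology of a knot $K$ and leaves a single generator. Ballinger \cite{Bal} showed that, over any field $k$, the homological grading $t_k(K)$ of this generator is a concordance homomorphism, and that $|t_k(K)+e/2|\le b_1(\Sigma)$ whenever $K$ bounds a surface $\Sigma\subset D^4$ of normal Euler number $e$. Here and below, surfaces bounded by knots are smooth and connected but need not be orientable, and $e$ is measured against the Seifert framing.

Ballinger's complex and cobordism maps are defined over $\Z$, and passing to a field forgets how divisible the coefficients of a cycle are. We keep this information by choosing a valuation $\mu$ on $k$ and adding the valuation of each coefficient to the homological grading of the corresponding generator. This produces a real number $t_\mu(K)$. The trivial valuation gives back $t_k$, while each prime $p$ contributes a one-parameter family of invariants, coming from the positive multiples of the $p$-adic valuation on $\Q$. All of them bound the genus, in the ball and in its blowups.

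\begin{theorem}\label{bound}
For every valued field $(k,\mu)$, the invariant $t_\mu$ is a real-valued concordance homomorphism. Suppose that $K$ bounds a surface $\Sigma\subset D^4\#n\CPb$ of normal Euler number $e$, and that $\Sigma$ has odd intersection number with exactly $w$ of the $n$ exceptional spheres. Then
\[
t_\mu(K)+e/2\le b_1(\Sigma)-w/2 .
\]
In particular, $|t_\mu(K)+e/2|\le b_1(\Sigma)$ when $\Sigma\subset D^4$.
\end{theorem}

Comparing two valuations eliminates the Euler number, without any appeal to the signature. If $\gamma_4(K)$ is the least first Betti number of a nonorientable surface in $D^4$ bounded by $K$, then
\begin{equation}\label{twovaluations}
|t_\mu(K)-t_{\mu'}(K)|\le 2\gamma_4(K).
\end{equation}
Since $|t_\mu|\le 2g_4$, a lower bound on $\gamma_4$ obtained in this way is at most $2g_4$. Our main result is that the new bounds, rounded up to an integer, can take this largest possible value when the old ones are all zero.

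\begin{theorem}\label{sharp}
For every $g\ge1$ there is a knot $K$ with Alexander polynomial $1$ and $g_4(K)=g$ that has the following properties.
\begin{enumerate}
\item $t_k(K)=0$ for every field $k$, and $K$ is $\nu^+$-equivalent to the unknot.
\item There are a $2$-adic valuation $\mu$ and a $3$-adic valuation $\mu'$ on $\Q$ with $t_\mu(K)>2g-1$ and $t_{\mu'}(K)<1-2g$.
\item $K$ bounds a surface in $D^4$ with first Betti number $b$ and normal Euler number $e$ if and only if $b-|e|/2-2g$ is a nonnegative even integer.
\end{enumerate}
Given finitely many integer-valued concordance homomorphisms, each bounded on knots of genus one, $K$ can be chosen so that they also vanish on it.
\end{theorem}

Thus Theorem~\ref{bound} is sharp for these knots at every Euler number. They are topologically slice, and the bounds of Gordon and Litherland \cite{GL}, Batson \cite{Bat}, Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS}, Golla and Marengon \cite{GM}, and Ballinger all take the same values on them as on the unknot. The last sentence of the theorem also covers the instanton invariant that Sato \cite{SatoUST} compares with $t$ and $\upsilon$.

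Theorem~\ref{bound} uses the cobordism maps of \cite{Bal} as they stand. Most of the work in this paper goes into the following computation, from which Theorem~\ref{sharp} is deduced.

\begin{theorem}\label{values}
For every integer $\ell\ge2$ there is an integer $C=C(\ell)\ge0$ and, for each integer $r>C$, a genus one knot $W_{\ell,r}$ with Alexander polynomial $1$ such that
\[
\min\{2,(r-C)\mu(\ell)\}\le t_\mu(W_{\ell,r})\le\min\{2,r\mu(\ell)\}
\]
for every valued field $(k,\mu)$.
\end{theorem}

It was left open in \cite{Bal} whether $t_k$ depends on $k$. Theorem~\ref{values} determines the dependence completely.

\begin{cor}\label{fields}
A sequence of even integers $(a_0,a_2,a_3,a_5,\dots)$ is equal to $(t_\Q(K),t_{\F_2}(K),t_{\F_3}(K),\dots)$ for some knot $K$ if and only if $a_p=a_0$ for all but finitely many primes $p$. For each $p$, the $p$-adic invariants $t_\mu$ span an infinite-dimensional space of homomorphisms, even on the common kernel of all the $t_k$.
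\end{cor}

We do not know whether $C$ can be taken to be $0$, and we do not determine exactly which functions $\mu\mapsto t_\mu(K)$ occur.

Several ideas used here come from elsewhere. Kronheimer and Mrowka \cite{KM} extract concordance homomorphisms from instanton homology by means of valuations on the coefficient ring. Integral refinements of Rasmussen's invariant are studied in \cite{Sch,DLS,Lew}. Our choice of examples was suggested by the computations and conjectures of Sch\"utz \cite{Sch} and of Lewark and Zibrowius \cite{LZ} on twisted Whitehead doubles of $T_{p,p+1}$, and our treatment of knotted bands is in the spirit of Livingston and Naik \cite{LN}. The maps of Section~\ref{twists} are modeled on the eigenmaps of Elias and Hogancamp \cite{EH}, and we analyze them by counting through strands, as Rozansky does in \cite{Roz}. The extension to blowups combines the method of \cite{MMSW} with the argument of \cite[Lemma 6.4]{Bal}. For the unknot it reduces to a case of \cite[Theorem 10.1]{LRS}.

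\section{Preliminaries on filtered complexes}

In this paper a \emph{filtered complex} is a free abelian group with two gradings, called the internal grading and $h$, together with a differential $D$ that lowers the internal grading by $3$ and does not decrease $h$. We require finite rank in each internal grading and only finitely many values of $h$. Write $F^j$ for the subcomplex spanned by the elements with $h\ge j$. All cycles will be homogeneous for the internal grading. A cycle in $F^j$ determines an element with $h=j$ on the $E_2$ page of the spectral sequence, which we call its \emph{leading term}. The homology of the complex itself is the \emph{total homology}.

\subsection{Levels}

A valuation on a field $k$ is a function $\mu\colon k\to\R\cup\{\infty\}$, infinite exactly at $0$, with $\mu(ab)=\mu(a)+\mu(b)$ and $\mu(a+b)\ge\min\{\mu(a),\mu(b)\}$. It is nonnegative on the image of $\Z$. The trivial valuation is zero on $k^\times$.

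\begin{defn}
Let $C$ be a filtered complex with a homogeneous basis $\{g\}$. The level of $\gamma=\sum\gamma_g g\in C\otimes k$ is
\[
\lev(\gamma)=\min_g\,\bigl(h(g)+\mu(\gamma_g)\bigr).
\]
\end{defn}

A map defined over $\Z$ that lowers the filtration by at most $a$ also lowers levels by at most $a$. In particular, the level is independent of the basis.

\begin{lemma}\label{dual}
Let $z\in C\otimes k$ be a cycle that is not a boundary. Among the cycles homologous to $z$ there is one of greatest level $t$. Moreover, there is a functional $\varphi\colon C\otimes k\to k$ that vanishes on boundaries and satisfies $\varphi(z)=1$ and $\mu(\varphi(\gamma))\ge\lev(\gamma)-t$ for all $\gamma$.
\end{lemma}

\begin{proof}
We work in the internal grading of $z$, and extend $\varphi$ by zero to the others. Let $B$ be the space of boundaries. If $b\in B$ is nonzero, choose a basis element $g$ at which its level is attained. The projection $\gamma\mapsto\gamma-(\gamma_g/b_g)b$ does not lower levels, has kernel $kb$, and takes values in the span of the other basis elements. By induction on $\dim B$, we obtain a linear map $\pi$ that does not lower levels, vanishes on $B$, and satisfies $\pi\gamma-\gamma\in B$. Since $\pi$ sends all of $z+B$ to $\pi z$, this element has the greatest level in $z+B$. Choose $g$ at which that level is attained and set $\varphi(\gamma)=(\pi\gamma)_g/(\pi z)_g$.
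\end{proof}

\subsection{The $E(-1)$ complex}

We write $\Kh^{h,q}$ and $\rKh^{h,q}$ for unreduced and reduced Khovanov homology over $\Z$. The internal grading is $q-3h$, and $\delta=q-2h$. The $\mathcal F_3$ Khovanov complex is the one associated to the Frobenius extension $\Z[x^2]\subset\Z[x]$. The following proposition collects the results of \cite{Bal} that we need.

\begin{prop}[Ballinger]\label{input}
To a diagram $L$ of an oriented link with $c$ components, with a basepoint on the first component, there are associated filtered complexes $C(L)$ and $\bar C(L)=C(L)/x_1$ with the following properties.
\begin{enumerate}
\item Their $E_1$ pages are the $\mathcal F_3$ Khovanov complex (with $q$ lowered by $1$) and the reduced Khovanov complex. Different diagrams of one link, with the same marked component, give complexes related in both directions by filtered maps inducing isomorphisms on $E_2$. Reversing the orientation of every component does not change the complexes.
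\item The total homology of $C(L)$ is $\Z[x_1,\dots,x_c]/(x_i^2-x_j^2)$, and that of $\bar C(L)$ is its quotient by $x_1$. The class $1$ has internal grading $c-1$ and is canonical up to sign. Each $x_i$ has internal grading $-2$ and acts through any oriented edge of the $i$th component.
\item Oriented cobordisms induce filtered maps, which on total homology are the $\mathcal F_3$ cobordism maps up to sign. Saddles induce the usual maps on $E_1$. The maps of saddles and of knot concordances descend to $\bar C$.
\item If knots $K_0$ and $K_1$ are related by a nonorientable band of normal Euler number $e$, there are mutually inverse chain maps $\bar C(K_0)\to\bar C(K_1)$ and $\bar C(K_1)\to\bar C(K_0)$ that lower the filtration by at most $1+e/2$ and $1-e/2$, respectively.
\item $C(L\#L')=C(L)\otimes_{\Z[x]}C(L')$, where $x$ is the variable of the edge along which the sum is formed.
\end{enumerate}
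\end{prop}

Parts (1) and (2) are Theorem 5.1, Lemma 4.1 and Corollary 4.6 of \cite{Bal}. Part (3) is Lemma 3.9, Proposition 4.10 and the proof of Proposition 5.4, and part (4) is Proposition 4.7. Part (5) is immediate from the definition of $C(L)$ as a tensor product, and is also used in \cite{Bal2}.

Because the $E_1$ page is free, the associated graded complex deformation retracts onto it. By the perturbation lemma \cite[Proposition 2.7]{Bal}, each of $C(L)$ and $\bar C(L)$ is therefore filtered homotopy equivalent to a \emph{small model}. Its underlying group is the corresponding Khovanov chain group, and its differential is the Khovanov differential $d$ plus terms that raise $h$ by more than $1$.

\begin{lemma}\label{divisible}
Let $j$ be even, and let $\gamma\in F^j$ be a cycle in $C(L)$ or $\bar C(L)$ whose internal grading has the parity of $c-1$. If the leading term of $\gamma$ is a multiple of an integer $N\ge0$, then $\gamma$ is homologous to a cycle $Ny+\eta$ with $y\in F^j$ and $\eta\in F^{j+2}$.
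\end{lemma}

\begin{proof}
We may work in the small model. There $q$ always has the parity of $c-1$, so only even values of $h$ occur in the internal grading of $\gamma$. The part of $\gamma$ with $h=j$ has the form $Ny+dz$, and $\gamma-Dz$ is the required cycle.
\end{proof}

\section{Defining the invariants}

Fix a valued field $(k,\mu)$. Although our interest is in knots, the computations will pass through links of two components.

\begin{defn}
For an oriented link $L$ with a basepoint, $t_\mu(L)$ is the greatest level of a cycle in $\bar C(L)\otimes k$ representing the class $1$.
\end{defn}

The maximum exists by Lemma~\ref{dual}. It is a link invariant, since the maps in Proposition~\ref{input}(1) are filtered, are defined over $\Z$, and send $1$ to $\pm1$. It matters here that the cycle represents the integral generator, and not an arbitrary nonzero multiple of it. When $\mu$ is trivial this distinction disappears, and $t_\mu(K)=t_k(K)$.

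\begin{prop}\label{basic}
For a connected sum formed at the basepoints, $t_\mu(L\#L')=t_\mu(L)+t_\mu(L')$. If $L'$ is obtained from $L$ by an oriented saddle merging two components, then $t_\mu(L')\ge t_\mu(L)$. On knots, $t_\mu$ is a concordance homomorphism.
\end{prop}

\begin{proof}
We have $\bar C(L\#L')=\bar C(L)\otimes\bar C(L')$, with $1=1\otimes1$. The tensor product of two cycles of greatest level shows that $t_\mu(L\#L')\ge t_\mu(L)+t_\mu(L')$. Let $\varphi$ and $\varphi'$ be the functionals from Lemma~\ref{dual}. The inequality
\[
\mu\bigl((\varphi\otimes\varphi')(\gamma)\bigr)\ge\lev(\gamma)-t_\mu(L)-t_\mu(L')
\]
holds on basis elements and hence for all $\gamma$. Its left side is zero when $\gamma$ represents $1$, which gives the opposite bound.

Merging saddles and concordances induce filtered maps that send $1$ to $\pm1$, so they cannot decrease $t_\mu$. A concordance can be read in either direction, so it preserves $t_\mu$.
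\end{proof}

In particular, $t_\mu$ changes sign under mirroring of knots.

\begin{prop}\label{cobordism}
If a connected nonorientable cobordism from a knot $K_0$ to a knot $K_1$ has first Betti number $b+1$ and normal Euler number $e$, then
\[
|t_\mu(K_1)-t_\mu(K_0)+e/2|\le b.
\]
\end{prop}

\begin{proof}
By Kamada's normal form \cite{Kam}, as stated in \cite[Theorem 4.8]{Bal}, knots concordant to $K_0$ and $K_1$ are related by $b$ nonorientable bands of total Euler number $e$. For a single band, the two maps of Proposition~\ref{input}(4) are isomorphisms over $\Z$, so they send $1$ to $\pm1$. Their filtration shifts give the inequality with $b=1$, and we sum over the bands.
\end{proof}

To pass to blowups we need one upper bound.

\begin{lemma}\label{fusion}
Let $L$ be the split union of the positive torus links $T_{m_i,m_i}$, and let $K$ be a knot obtained from $L$ by merging saddles alone. Then $t_\mu(K)\le H$, where $H=\sum\lfloor m_i^2/2\rfloor$.
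\end{lemma}

\begin{proof}
The group $\Kh^h(T_{m,m})$ vanishes for $h>m^2/2$ \cite{Sto}; see also \cite{Ren}. By the K\"unneth formula and the exact sequence relating reduced and unreduced homology, $\rKh^h(L)=0$ for $h>H$. The dual of the reduced Khovanov complex is then also exact in these degrees.

The reversed saddles give a filtered map $\bar C(K)\to\bar C(L)$ sending $1$ to $\pm x_2\cdots x_c$, which generates the total homology in its internal grading. Choose an integral cocycle on the small model of $\bar C(L)$ that takes the value $1$ on the image of $1$. By subtracting coboundaries, starting at the largest value of $h$, we can make this cocycle vanish on $F^{H+1}$. Its pullback to $\bar C(K)$ shows that every representative of $1$ has a coefficient with $\mu\le0$ on some basis element with $h\le H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bound}]
Summing $\Sigma$ with a projective plane of Euler number $2$ adds $1$ to both sides of the inequality, so we may assume that $\Sigma$ is nonorientable. If $n=0$, puncture $\Sigma$ and apply Proposition~\ref{cobordism} with $K_0$ the unknot. Applying the resulting inequality to the mirror image gives the last sentence of the theorem.

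If $n>0$, arrange that $\Sigma$ meets the $i$th exceptional sphere transversely in $m_i>0$ points. Remove neighborhoods of these spheres and of arcs, disjoint from $\Sigma$, that join them. What remains is a connected nonorientable cobordism $S\subset S^3\times I$ from the link $L$ of Lemma~\ref{fusion} to $K$. Join the components of $L$ in a chain by disjoint arcs in $S$. Since $S$ is nonorientable, we can choose the arcs so that the positive orientation of $L$ extends over a neighborhood in $S$ of $L$ and the arcs. Homotopic arcs in a $4$-manifold are isotopic, so these arcs and their neighborhoods can be moved to a level just above $L$. Then $S$ consists of merging saddles from $L$ to a knot $K'$, followed by a nonorientable cobordism $S'$ from $K'$ to $K$.

The part of $\Sigma$ below $K'$ is a disc of self-intersection $-\sum m_i^2$. Thus $S'$ has first Betti number $b_1(\Sigma)+1$ and Euler number $e+\sum m_i^2$. Proposition~\ref{cobordism} and Lemma~\ref{fusion} give
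\[
t_\mu(K)+e/2\le b_1(\Sigma)+\sum\bigl(\lfloor m_i^2/2\rfloor-m_i^2/2\bigr)=b_1(\Sigma)-w/2.\qedhere
\]
\end{proof}

\section{Full twist maps}\label{twists}

The integer $\ell$ in Theorem~\ref{values} will enter through a map that inserts a full twist. We construct this map in the $E(-1)$ complex, where its effect on total homology is visible, and then study it in ordinary Khovanov homology.

Let $m=2n$, and orient $m$ vertical strands alternately up and down. Write $1_m$ for the trivial braid, $\Delta_m$ for the right-handed full twist, and $\Lambda_m$ for the closure of $\Delta_m^{-1}$. Every crossingless tangle is compatible with these boundary orientations. We write $[T]$ for Bar-Natan's complex of an oriented tangle \cite{BN}, taken in the category of dotted cobordisms over $\Z$ in which two dots on a component give zero. A product $TT'$ has $T$ above $T'$, and bidegrees are written $(h,q)$.

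\begin{lemma}\label{classes}
In the total homology of $C(\Lambda_m)$, the class $1$ has a representative in $F^0$, and the class $\sum_i(-1)^ix_i$ has a representative in $F^2$.
\end{lemma}

\begin{proof}
Sto\v si\'c \cite[Section 3]{Sto} showed that the Khovanov homology of the closure of $\Delta_m$, with this orientation, vanishes for $h>0$. He also showed that for $h=0$ it is free and supported in the gradings $q=-2i$ with $0\le i\le n$, where it has rank $\binom{m}{n-i}-\binom{m}{n-i-1}$. By duality, $\Kh^h(\Lambda_m)=0$ for $h<0$, while $\Kh^0(\Lambda_m)$ is free, vanishes for $q>m$, and has rank $m-1$ for $q=m-2$.

The Khovanov complex is the quotient of the $\mathcal F_3$ complex by $x^2$, which has $q$-degree $-4$, and $q$ is bounded above. The resulting long exact sequence shows that the $E_2$ page of $C(\Lambda_m)$ vanishes for $h<0$. It also shows that the part of this page with $h=0$ and internal grading $m-3$ injects into $\Kh^{0,m-2}(\Lambda_m)$. Hence every total homology class has a representative in $F^0$, whose leading term depends only on the class. On the group $\Z^m$ of linear forms in the $x_i$, the leading term is a homomorphism to a free group of rank at most $m-1$. Its kernel is a nonzero direct summand, and by Lemma~\ref{divisible} its elements have representatives in $F^2$.

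Let $\sum c_ix_i$ lie in this kernel. Each crossingless matching of the $m$ strands determines $n$ merging saddles, which take $\Lambda_m$ to an unlink. The total homology of an unlink has no nonzero class represented in $F^2$. Since a merge identifies the two variables involved, $c_i+c_j=0$ whenever $i$ and $j$ are matched. Any two adjacent strands are paired in some matching, so the kernel is generated by $\sum(-1)^ix_i$.
\end{proof}

Suppose that a link diagram $L$ meets a disc in $1_m$, and let $L'$ be the result of replacing this tangle by $\Delta_m^{-1}$. Draw $\Lambda_m$ beside the strands, with its closing arcs facing them, and form the connected sum along the nearest pair of edges. Then $m-1$ nested oriented saddles turn $L\#\Lambda_m$ into $L'$, and each of them merges a new component of $\Lambda_m$ into the rest of the link.

\begin{defn}
Fix representatives $\alpha_0\in F^0$ and $\alpha_1\in F^2$ of the two classes in Lemma~\ref{classes}. The maps $\iota_m,\theta_m\colon C(L)\to C(L')$ are obtained by tensoring with $\alpha_0$ and $\alpha_1$, respectively, and then applying these saddles.
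\end{defn}

Both maps descend to $\bar C$. The map $\iota_m$ is filtered, and $\theta_m$ raises the filtration by $2$. By Proposition~\ref{input}(3), on total homology
\begin{equation}\label{total}
\iota_m(1)=\pm1,\qquad \theta_m(1)=\pm\sum_{i=1}^m(-1)^ix_{c(i)},
\end{equation}
where $c(i)$ is the component containing the $i$th strand.

The complex of morphisms from $[1_m]$ to $[\Delta_m^{-1}]$ is the Khovanov complex of $\Lambda_m$, up to a shift, and a morphism acts on closed diagrams by exactly the saddles above. So the maps that $\iota_m$ and $\theta_m$ induce on $\rKh$ come from chain maps $[1_m]\to[\Delta_m^{-1}]$ of bidegrees $(0,0)$ and $(2,4)$. We give these chain maps the same names.

\begin{lemma}\label{caps}
Let $E$ be a crossingless tangle with $m$ lower and two upper endpoints, consisting of two through strands and $n-1$ caps. Under a homotopy equivalence $[E\Delta_m^{-1}]\simeq[\Delta_2^{-1}E]$ coming from an isotopy, the map $E\theta_m$ is homotopic, up to sign, to the inclusion of the summand $[E]$ given by the resolution $1_2$ of $\Delta_2^{-1}$. In particular, $E\Cone(\theta_m)$ is homotopy equivalent to a bounded complex of crossingless tangles without through strands.
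\end{lemma}

\begin{proof}
Let $L$ be the planar unlink formed by gluing $E$ to its reflection, and insert $\Delta_m^{-1}$ to obtain $L'$. This is the split union of a positive Hopf link and $n-1$ unknots. Homotopy classes of maps $[E]\to[E\Delta_m^{-1}]$ form the group $\Kh(L')$, and the class of $E\theta_m$ is the image under $\theta_m$ of $1\in\Kh(L)$.

In the two-crossing diagram of $L'$, maps of bidegree $(2,4)$ correspond to the highest $q$-grading. Both the Khovanov complex and the $\mathcal F_3$ complex consist of a single copy of $\Z$ in this $q$-grading. It lies in $h=2$ and is generated by the inclusion in the statement. The class of $E\theta_m$ is the leading term of a cycle in $F^2C(L')$ representing the sum in \eqref{total}. Each cap joins strands of opposite parity, so this sum is $\pm(y_1-y_2)$, where $y_1$ and $y_2$ are the variables of the Hopf link.

If the leading term were not a generator, it would be a multiple of some $N\ge2$. Since $F^4=0$ for the two-crossing diagram, Lemma~\ref{divisible} would then make $y_1-y_2$ divisible by $N$ in total homology, which it is not. This proves the first statement. The cone of the inclusion is homotopy equivalent to the quotient complex, formed by the other three resolutions of $\Delta_2^{-1}$, and these have no through strands.
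\end{proof}

The next result says that, in a fixed range of $\delta$-gradings, $\theta_m$ fails to be an isomorphism only in a bounded range of homological gradings. The point is that the bound does not depend on how many full twists are already present.

\begin{prop}\label{periodic}
Let $\beta$ be an $(m,m)$-tangle with alternating boundary orientations and a basepoint, and let $Y=\Cone(\theta_m)$. For every $\delta_0$ there is a finite set of bidegrees such that, for all $a\ge0$, the part with $\delta\le\delta_0$ of the reduced homology of the closure of $[\Delta_m^a]\,Y[\beta]$ is supported in this set.
\end{prop}

\begin{proof}
Let $S_j$ be the set of bidegrees in which the closure of $[\Delta_m^aE]\,Y[\beta]$ has nonzero reduced homology, for some $a\ge0$ and some crossingless $(m,m)$-tangle $E$ with no closed components and at most $2j$ through strands. There are finitely many such $E$. Taking $E=1_m$, we see that it suffices to show that only finitely many elements of $S_n$ have $\delta\le\delta_0$.

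If $E$ has at most two through strands, then $EY$ is homotopy equivalent to a bounded complex of crossingless tangles $E'$ without through strands. This is clear when $E$ has none, and otherwise it follows from Lemma~\ref{caps}. Each $\Delta_m^aE'$ is isotopic to $E'$, so $S_1$ is finite.

Now let $E$ have exactly $2j\ge4$ through strands, and factor it as $E_+E_-$ through $2j$ points, with only cups in $E_+$ and only caps in $E_-$. For $a\ge1$, the tangle $\Delta_m^aE$ is isotopic to $\Delta_m^{a-1}E_+\Delta_{2j}E_-$. The braid $\Delta_{2j}$ has $2j^2$ negative and $2j(j-1)$ positive crossings, so its all-zero resolution $1_{2j}$ occurs in bidegree
\[
w_j=\bigl(-2j^2,\,-2j(j+1)\bigr).
\]
All its other resolutions have fewer through strands. After removing closed circles, $[\Delta_m^aE]$ is therefore homotopy equivalent to an iterated cone of one copy of $[\Delta_m^{a-1}E]$, shifted by $w_j$, and finitely many shifted complexes $[\Delta_m^{a-1}E']$ in which $E'$ has fewer than $2j$ through strands. The shifts do not depend on $a$. Induction on $a$ gives finite sets $A$ and $A'$ with
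\[
S_j\subset\bigl(A'\cup(S_{j-1}+A)\bigr)+\Z_{\ge0}\,w_j .
\]
Hence $S_n$ is contained in finitely many translates of the monoid generated by $w_2,\dots,w_n$. Each of these has $\delta(w_j)=2j(j-1)>0$, and the result follows.
\end{proof}

\section{Computations}

\subsection{Boundaries of annuli}

Let $L(J,f)$ be the oriented boundary of an annulus with core $J$ and framing $f$, so that $L(U,-1)$ is the positive Hopf link. Rotating the annulus about its core exchanges the two components and reverses their orientations, so the position of the basepoint does not matter. The total homology of $\bar C(L(J,f))$ has basis $1,x_2$, in internal gradings $1$ and $-1$. Inserting $\Delta_2^{-1}$ along the annulus lowers $f$ by one.

\begin{lemma}\label{shift}
The map
\[
\theta_2\colon\rKh^{h-2,q-4}(L(J,f+1))\to\rKh^{h,q}(L(J,f))
\]
is an isomorphism for $h<0$ and is injective for $h=0$.
\end{lemma}

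\begin{proof}
By Lemma~\ref{caps} with $m=2$, the cone of $\theta_2$ is built from three resolutions of $\Delta_2^{-1}$, placed in homological gradings $0$ and $1$. Each of them cuts the annulus and leaves an unlink. So the homology of the cone is supported in $h=0$ and $h=1$.
\end{proof}

\begin{lemma}\label{stable}
For fixed $J$ and all sufficiently large $f$, the groups $\rKh^{-2,-5}(L(J,f))$ and $\rKh^{0,-1}(L(J,f))$ are infinite cyclic. The classes $1$ and $x_2$ have representatives in $F^{-2}$ and $F^0$, respectively, and taking leading terms identifies the total homology in internal gradings $1$ and $-1$ with these two groups.
\end{lemma}

\begin{proof}
The standard simplification of a twist region, as in \cite[Section 6.2]{Kho}, replaces $[\Delta_2^f]$ by a complex with one copy of $1_2$, in bidegree $(-2f,-4f)$, and one copy of the cup-cap tangle in each bidegree $(-i,-2i-1)$ with $0\le i<2f$. Insert this complex into $L(J,0)$. Each cup-cap term becomes an unknot, and no two of these have the same $q$-grading. The remaining term contributes $\rKh(L(J,0))$ with its internal grading raised by $2f$.

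For large $f$, then, the part of $\rKh(L(J,f))$ in internal gradings at most $1$ consists of one copy of $\Z$ in each of the bidegrees $(0,-1)$, $(-1,-3)$ and $(-2,-5)$. Their internal gradings are $-1$, $0$ and $1$. No differential leaves these groups. None can hit the first or the third, since the total homology is $\Z$ in those internal gradings.
\end{proof}

We now let the annulus run $\ell$ times through a full twist. By \eqref{total}, the map $\theta_{2\ell}$ for this twist acts on total homology as $\ell$ times the map $\theta_2$. On the other hand, both maps are isomorphisms on Khovanov homology in a large range. Together these facts force divisibility by powers of $\ell$.

\begin{prop}\label{annuli}
For every $\ell\ge2$ there is an integer $C\ge0$ with the following property. Let $r>C$, $J=T_{\ell,r\ell+1}$ and $f=r(\ell^2-1)$, and let $\bar J$ be the mirror of $J$. Then, for every valued field,
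\begin{align*}
t_\mu(L(J,f+1))&\ge\min\{2,(r-C)\mu(\ell)\}-2,\\
t_\mu(L(\bar J,-f))&\ge-\min\{2,r\mu(\ell)\}.
\end{align*}
\end{prop}

\begin{proof}
Let $m=2\ell$ and $\epsilon=\pm1$. Double each strand of $(\sigma_1\cdots\sigma_{\ell-1})^\epsilon$, and add full twists to one doubled strand so that the closure of the resulting $m$-strand braid $\beta_\epsilon$ is $L(U,0)$. Fix $r$, and let $M$ be a large integer. Starting from the closure of $\Delta_m^a\beta_\epsilon$, form a diagram $D'(a,b)$ by inserting $\Delta_2^b$ and $\Delta_2^M$ at two separate places along the annulus. Form $D(a,b)$ from it by inserting $M$ copies of $\Delta_2^{-1}$ next to $\Delta_2^M$. Thus $D(a,b)$ is a diagram of
\[
L(T_{\ell,a\ell+\epsilon},\,a\ell^2+b),
\]
and $D'(a,b)$ has framing larger by $M$. We choose $M$ so that Lemma~\ref{stable} applies to $D'(a,b)$ whenever $|a|,|b|\le r+1$.

There are three kinds of maps between the reduced Khovanov homologies of these diagrams. The map $\Theta$ lowers $a$ by one: it is $\theta_m$ followed by a fixed equivalence $[\Delta_m^a\Delta_m^{-1}]\simeq[\Delta_m^{a-1}]$. The map $\theta$ lowers $b$ by one, and is defined in the same way from $\theta_2$. Both are defined on the diagrams $D$ and on the diagrams $D'$. Finally, $\iota=\iota_2^M$ maps $\rKh(D'(a,b))$ to $\rKh(D(a,b))$. These maps come from tangle maps of even degree in disjoint discs, so they commute. By Lemma~\ref{shift} we can define
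\[
\Psi=\Theta\,\theta^{-1}\colon\rKh^{-2,-5}(D(a,b))\to\rKh^{-2,-5}(D(a-1,b+1)),
\]
and likewise for $D'$. It commutes with $\iota$ and satisfies $\theta\Psi=\Theta$.

The odd strands of the large twist all belong to one component, and the even strands to the other. So \eqref{total} says that $\theta_m(1)=\pm\ell x_2$ and $\theta_2(1)=\pm x_2$ in reduced total homology. By Lemma~\ref{stable}, on the diagrams $D'$ the maps $\Theta$ and $\theta$ from $\rKh^{-2,-5}\cong\Z$ to $\rKh^{0,-1}\cong\Z$ are multiplication by $\pm\ell$ and $\pm1$. Hence $\Psi$ is multiplication by $\pm\ell$ on these diagrams.

Let $\omega(a,b)\in\rKh^{-2,-5}(D(a,b))$ be the image under $\iota$ of a generator of $\rKh^{-2,-5}(D'(a,b))$. By Lemma~\ref{stable} and \eqref{total}, it is the leading term of a cycle in $F^{-2}\bar C(D(a,b))$ representing $\pm1$. Since $\Psi$ commutes with $\iota$,
\begin{equation}\label{recursion}
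\Psi\,\omega(a,b)=\pm\ell\,\omega(a-1,b+1)\qquad\text{for }|a|,|b|\le r.
\end{equation}

First take $\epsilon=1$, and for $j\ge1$ consider $\Psi$ on the diagram $D(j,1-j)$. The isomorphisms $\theta^j$ and $\theta^{j-1}$ of Lemma~\ref{shift} identify it with
\[
\Theta\colon\rKh^{-2j-2,\,-4j-5}(D(j,1))\to\rKh^{-2j,\,-4j-1}(D(j-1,1)).
\]
The cone of $\Theta$ is homotopy equivalent to the closure of $[\Delta_m^j]\,Y[\beta]$, where $\beta$ is $\beta_1$ with one more full twist in a doubled strand. In particular, $\beta$ depends on neither $M$ nor $r$. The kernel and cokernel of the displayed map are controlled by the homology of this cone in bidegrees $(-2j-1,-4j-1)$ and $(-2j,-4j-1)$, which have $\delta=\pm1$. By Proposition~\ref{periodic}, there is a $C$, depending only on $\ell$, such that the map is an isomorphism for all $j>C$.

Applying \eqref{recursion} for $j=C+1,\dots,r$ now shows that $\omega(r,1-r)$ is a multiple of $\ell^{r-C}$. The diagram $D(r,1-r)$ represents $L(J,f+1)$. By Lemma~\ref{divisible}, its class $1$ has an integral representative $\ell^{r-C}y+\eta$ with $y\in F^{-2}$ and $\eta\in F^0$. This gives the first inequality.

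Next take $\epsilon=-1$. The diagram $D(0,0)$ represents an unlink, so $\omega(0,0)=0$. Applying \eqref{recursion} $r$ times gives $\ell^r\omega(-r,r)=0$. The diagram $D(-r,r)$ represents $L(\bar J,-f)$. For this link, therefore, the class $1$ has an integral representative in $F^{-2}$, and by Lemma~\ref{divisible} the class $\ell^r\cdot1$ has one in $F^0$. Dividing the latter by $\ell^r$, when $\ell\ne0$ in $k$, gives the second inequality.
\end{proof}

One more annulus will be needed to make the Alexander polynomials trivial.

\begin{lemma}\label{trefoil}
$t_\mu(L(T_{2,3},1))\ge0$.
\end{lemma}

\begin{proof}
Ng \cite{Ng} proved that the integral Khovanov homology of an oriented Legendrian link is supported in $q-h\ge\operatorname{tb}$. A Legendrian right-handed trefoil with $\operatorname{tb}=1$, together with an oppositely oriented Legendrian pushoff, represents $L=L(T_{2,3},1)$ and has $\operatorname{tb}=1+1-2=0$. Apply the exact sequence
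\[
\rKh^{h-1,q-2}(L)\to\rKh^{h,q}(L)\to\Kh^{h,q-1}(L)
\]
at a bidegree where $q-h$ is least in the support of $\rKh(L)$. The first group vanishes, so $\rKh(L)$ is supported in $q-h\ge1$. In internal grading $1$ this says that $h\ge0$, so the class $1$ has an integral representative in $F^0$.
\end{proof}

\subsection{Genus one knots}

Suppose that a knot $K$ runs along the two edges of a band in a Seifert surface. By \emph{tying $(J,f)$ into the band} we mean summing its core with $J$ in a small ball and adding $f$ to its framing.

\begin{lemma}\label{tying}
If $K'$ is obtained from $K$ by tying $(J,f)$ into a band, then $t_\mu(K')\ge t_\mu(K)+t_\mu(L(J,f))$.
\end{lemma}

\begin{proof}
Form $K\#L(J,f)$ along one edge of the band, and put the basepoint there. A single merging saddle, joining the other edge of the band to the other component of $L(J,f)$, produces $K'$. Now apply Proposition~\ref{basic}.
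\end{proof}

\begin{proof}[Proof of Theorem~\ref{values}]
The fiber surface of the right-handed trefoil is a plumbing of two unknotted annuli of framing $-1$. This knot also bounds a M\"obius band with $e=-6$, so $t_\mu(T_{2,3})\ge2$ by Theorem~\ref{bound}. Tie $(T_{2,3},1)$ into the second band of the fiber surface. The result is the untwisted positive Whitehead double $W$ of the trefoil. Lemmas~\ref{trefoil} and~\ref{tying} give $t_\mu(W)\ge2$, and equality holds since $W$ has genus one.

With $C$, $J$ and $f$ as in Proposition~\ref{annuli}, define $W_{\ell,r}$ by tying $(J,f+1)$ into the first band of the surface for $W$. The new surface has Seifert matrix $\left(\begin{smallmatrix}f&1\\0&0\end{smallmatrix}\right)$, so the Alexander polynomial is $1$. Lemma~\ref{tying} gives
\[
t_\mu(W_{\ell,r})\ge2+t_\mu(L(J,f+1))\ge\min\{2,(r-C)\mu(\ell)\}.
\]
If the first band is instead left unknotted and given framing $0$, the surface compresses to a disc. So the mirror of $W_{\ell,r}$ is obtained from the unknot by tying $(\bar J,-f)$ into a band, and
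\[
-t_\mu(W_{\ell,r})\ge t_\mu(L(\bar J,-f))\ge-\min\{2,r\mu(\ell)\}.\qedhere
\]
\end{proof}

For the trivial valuation on a field $k$, the value $\mu(\ell)$ is $\infty$ or $0$, and the two bounds agree:
\begin{equation}\label{fieldvalues}
t_k(W_{\ell,r})=\begin{cases}2&\text{if $\ell=0$ in $k$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
So the fields see only which primes divide $\ell$, while the $p$-adic valuations also see their exponents. We use this at two primes at once.

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $s=4g+1$, let $N$ be large, and set
\[
\ell_i=2^{s^i}3^{s^{N-i}},\qquad 0\le i\le N.
\]
Choose $r>2\max_iC(\ell_i)$ and write $W_i=W_{\ell_i,r}$. Sato \cite{SatoGenus} proved that every genus one knot is $\nu^+$-equivalent to the unknot or to one of the two trefoils. Each of the given homomorphisms also takes finitely many values on genus one knots. If $N$ is large enough, there are therefore $i<j$ such that $W_i$ and $W_j$ are $\nu^+$-equivalent and are not distinguished by any of the given homomorphisms. Let $K$ be the connected sum of $g$ copies of $W_j\#-W_i$.

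The Alexander polynomial of $K$ is $1$, and the given homomorphisms vanish on $K$. The $\nu^+$-equivalence classes form a quotient of the concordance group \cite{Hom}, so $K$ is $\nu^+$-equivalent to the unknot. Since $\ell_i$ and $\ell_j$ have the same prime factors, \eqref{fieldvalues} completes the proof of (1).

Let $\mu$ be the $2$-adic valuation with $\mu(2)=4/(rs^j)$. Then $(r-C(\ell_j))\mu(\ell_j)\ge2$ and $r\mu(\ell_i)\le4/s$. By Theorem~\ref{values},
\[
t_\mu(K)\ge g(2-4/s)>2g-1.
\]
For the $3$-adic valuation with $\mu'(3)=4/(rs^{N-i})$, the roles of $W_i$ and $W_j$ are exchanged, and $t_{\mu'}(K)<1-2g$. This proves (2).

Any surface in $D^4$ bounded by a knot satisfies the classical congruence $e\equiv2b\pmod 4$. For $K$, Theorem~\ref{bound} and (2) give $|e|/2<b-2g+1$, so $b-|e|/2-2g$ is a nonnegative even integer. Conversely, cutting the first band of the Seifert surface of either $W_i$ or $W_j$ leaves the link $L(T_{2,3},0)$. These two knots are thus related by an oriented cobordism of genus one, and $K$ bounds an orientable surface of genus $g$. Summing this surface with projective planes of Euler number $\pm2$ realizes every pair $(b,e)$ allowed by (3). It also follows that $g_4(K)=g$.
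\end{proof}

\begin{proof}[Proof of Corollary~\ref{fields}]
For all but finitely many $p$, rational cycles realizing $t_\Q(K)$ and $t_\Q(-K)$ reduce to generators modulo $p$. For these primes $t_{\F_p}(\pm K)\ge t_\Q(\pm K)$, so $t_{\F_p}(K)=t_\Q(K)$. Conversely, $t_k(W)=2$ for every field $k$. By \eqref{fieldvalues}, every sequence as in the statement is then realized by a connected sum of copies of $W$, of knots $W_{p,r}$ with $p$ prime, and of their inverses.

Now fix $p$ and $N$. For an integer $s>2C(p)$ and $0\le i\le N$, let $r_i=s^{i+1}$, and let $\mu_i$ be the $p$-adic valuation with $\mu_i(p)=4/r_i$. By Theorem~\ref{values}, $t_{\mu_j}(W_{p,r_i})$ equals $2$ for $i\ge j$ and lies in $[0,4/s]$ for $i<j$. The knots $K_i=W_{p,r_i}\#-W_{p,r_0}$ lie in the kernel of every $t_k$. As $s\to\infty$, the matrix $\bigl(t_{\mu_j}(K_i)\bigr)_{1\le i,j\le N}$ tends to a triangular matrix with diagonal entries $2$. It is therefore invertible for large $s$, and $N$ was arbitrary.
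\end{proof}

\end{document}
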